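\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hu}{{\rm H}^1}
\newcommand{\Ld}{{\rm L}^2}
\newcommand{\B}{{\mathsf B}}
\newcommand{\m}{{\mathsf m}}
\newcommand{\cc}{{\mathsf c}}
\newcommand{\kk}{{\mathsf k}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Optimal spectral bounds on convex domains]{Optimal spectral bounds for interpolation inequalities and rigidity on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Gagliardo-Nirenberg-Sobolev inequalities on a bounded convex domain and the associated Neumann problem of Lin and Ni. J.~Dolbeault and M.~Kowalczyk bounded the best constant and the rigidity threshold from below by a multiple of the spectral gap. We find the optimal multiple for the best constant in every dimension and for every exponent, including the logarithmic and the critical ones. We also find the optimal multiple for the rigidity threshold, in the plane for exponents up to~$2$, and in higher dimensions for small exponents. Equality holds for narrow sectors. The main tool is a symmetrization which preserves the mean and the variance and depends on the domain only through its spectral gap.
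\end{abstract}
\maketitle

\section{Introduction and main results}

In this paper $\Omega$ is a bounded convex domain of $\R^d$, $d\ge2$, and $\lambda_2$ is the first positive eigenvalue of its Neumann Laplacian. We write $\av u$ for the mean value of a function over its domain and $\|u\|_q=\av{|u|^q}^{1/q}$. These are the usual norms if $|\Omega|=1$. Let $2^*=2d/(d-2)$, with $2^*=\infty$ if $d=2$. Three thresholds are attached to an exponent $p\in(0,1)\cup(1,2^*-1)$.
\begin{enumerate}
\item[(P1)] The \emph{rigidity} threshold $\mu_1$ is the infimum of the $\lambda>0$ for which
\begin{equation}\label{Eq}
-\operatorname{sign}(p-1)\,\Delta u+\lambda\,u=u^p\quad\mbox{in }\Omega\,,\qquad\partial_nu=0\quad\mbox{on }\partial\Omega
\end{equation}
has a nonconstant, positive, bounded weak solution.
\item[(P2)] If $p>1$, $\mu_2$ is the largest $\lambda$ for which constants minimize $(\|\nabla u\|_2^2+\lambda\|u\|_2^2)/\|u\|_{p+1}^2$. If $p<1$, the two norms of $u$ are exchanged.
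\item[(P3)] If $p>1$, the \emph{Keller-Lieb-Thirring} threshold $\mu_3$ is the largest $\mu$ for which the constant potential minimizes the lowest Neumann eigenvalue of $-\Delta-\phi$ under the constraint $\|\phi\|_{(p+1)/(p-1)}=\mu$. See~\cite{DK} for the case $p<1$.
\end{enumerate}
Let $\Lambda_\star$ be the best constant in the inequality
\[
\|\nabla u\|_2^2\ge\Lambda_\star\,\E_p[u]\quad\forall\,u\in\Hu(\Omega)\,,\qquad\E_p[u]:=\frac{\|u\|_{p+1}^2-\|u\|_2^2}{p-1}\,.
\]
Here we also allow $p=2^*-1$ if $d\ge3$, and $p=1$, with $\E_1[u]:=\frac12\av{u^2\log(u^2/\av{u^2})}$. For smooth $\Omega$, the main result of J.~Dolbeault and M.~Kowalczyk in~\cite{DK} is
\begin{equation}\label{DK}
\frac{1-\theta_\star}{|p-1|}\,\lambda_2\le\mu_1\le\mu_2=\mu_3=\frac{\Lambda_\star}{|p-1|}\le\frac{\lambda_2}{|p-1|}\,,\qquad\theta_\star:=\frac{(d-1)^2\,p}{d\,(d+2)+p}\,.
\end{equation}
Our purpose is to replace $1-\theta_\star$ by optimal constants.

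Let $j$ be the first positive zero of the Bessel function $J_{d/2}$ and let $\B\subset\R^d$ be the centered ball of radius~$j$. Its first positive \emph{radial} Neumann eigenvalue is $1$. A \emph{narrow sector} is a set $\{x\in\B:x_d>|x|\cos\alpha\}$ with $\alpha>0$ small enough, depending only on $d$. Let us define
\[
\cc(p,d):=\inf\left\{\frac{\|\nabla w\|_2^2}{\E_p[w]}\,:\,w\in\Hu(\B)\mbox{ radial and nonconstant}\right\}.
\]

\begin{Theo}\label{Thm:Main}
Assume that $d\ge2$, $p>0$ and $(d-2)\,p\le d+2$. For any bounded convex domain $\Omega\subset\R^d$, we have
\[
\Lambda_\star\ge\cc(p,d)\,\lambda_2\,.
\]
Equality holds for narrow sectors, and the constant cannot be improved among smooth convex domains. Moreover $1-\theta_\star<\cc(p,d)<1$.
\end{Theo}

This is the optimal lower bound for $\mu_2=\mu_3$ in~\eqref{DK}. It remains positive at the critical exponent, where $\theta_\star=1$.

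Let us turn to (P1). After multiplication of $u$ by a constant, \eqref{Eq} becomes
\begin{equation}\label{Eqf}
-\Delta u=\Lambda\,f(u)\,,\qquad\Lambda=|p-1|\,\lambda\,,\qquad f(t):=\frac{t^p-t}{p-1}\,.
\end{equation}
The function $f$ is convex and has its minimum at $t_*=p^{1/(1-p)}\in(0,1)$. Let $\hat f(t):=f(\max\{t,t_*\})$. For $M>1$, let $w_M$ be the radial solution of $-\Delta w=\hat f(w)$ with $w(0)=M$, and let $R(M)\in(0,\infty]$ be the first positive zero of $w_M'$. We set
\[
\kk(p,d):=\inf_{M>1}R(M)^2/j^2\,.
\]

\begin{Theo}\label{Thm:Rigidity}
Assume that $d\ge2$, $p>0$, $p\ne1$ and $(d-2)\,p<d$. For any bounded convex domain $\Omega\subset\R^d$, we have
\[
\mu_1\ge\frac{\kk(p,d)}{|p-1|}\,\lambda_2\,.
\]
Equality holds for narrow sectors, and $\kk(p,d)>1-\theta_\star$, in each of the following cases:
\begin{enumerate}
\item[(i)] $d=2$ and $p\le2$,
\item[(ii)] $d\ge3$ and $p<p_0(d)$, for some $p_0(d)>0$.
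\end{enumerate}
\end{Theo}

In these two cases, $\kk(p,d)$ is therefore the least $\Lambda$ for which~\eqref{Eqf} has a nonconstant positive radial Neumann solution in $\B$. For the other exponents we do not determine the optimal bound on $\mu_1$.

For $p=1$, the bound of~\cite{DK} on the logarithmic Sobolev constant is $\Lambda_\star\ge4\,d\,\lambda_2/(d+1)^2$. In large dimensions the optimal bound is better by a factor $e$.

\begin{Coro}\label{Cor:LSI}
Let $L_d=2\,e^2\,\Gamma(\frac d2+1)^{2/d}$ and let $j_0$ be the first positive zero of $J_{d/2-1}$. The least ratio $\cc(1,d)$ of the logarithmic Sobolev constant to the spectral gap, among convex domains of $\R^d$, satisfies
\[
\frac{j^2}{L_d}\le\frac1{\cc(1,d)}\le\frac{j^2}{L_d}+\frac{j^2}{j_0^2}\,.
\]
In particular $\cc(1,d)\sim4\,e/d$ as $d\to\infty$.
\end{Coro}

Theorem~\ref{Thm:Main} follows from a symmetrization result in which $p$ plays no role. For two square integrable functions, possibly on different domains, we write $w\succeq u$ if
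\[
\av w=\av u\,,\qquad\av{w^2}=\av{u^2}\,,\qquad\av{(w-t)_+^2}\ge\av{(u-t)_+^2}\quad\forall\,t\in\R\,.
\]

\begin{Theo}\label{Thm:Sym}
Let $\Omega\subset\R^d$ be a bounded convex domain. For any $u\in\Hu(\Omega)$ there is a radial nonincreasing function $u^*\in\Hu(\B)$ such that
\[
u^*\succeq u\quad\mbox{and}\quad\lambda_2\,\|\nabla u^*\|_2^2\le\|\nabla u\|_2^2\,.
\]
\end{Theo}

\medskip Let us comment on earlier work. Problem (P1) originates in~\cite{LN,LNT}, where rigidity is proved for small $\lambda$ and subcritical $p>1$, without an explicit bound. On compact manifolds, the constant $\theta_\star$ appears in the papers of J.R.~Licois and L.~V\'eron~\cite{LV}, \'E.~Fontenas~\cite{F}, and J.~Dolbeault, M.J.~Esteban and M.~Loss~\cite{DEL}. The case $p=1$ is due to O.~Rothaus~\cite{R}. S.~Chakraborty, X.~Wang and T.~Wu~\cite{CWW} recently gave another proof and an improvement for K\"ahler manifolds. The bounds involving $\theta_\star$ all rely on integrated Bochner identities.

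Our proof is different, and borrows from several sources. The comparison of a gradient with that of a radial model in a slightly larger dimension goes back to P.~Kr\"oger~\cite{K} and D.~Bakry and Z.~Qian~\cite{BQ}. For semilinear equations and sliding families of barriers, see~\cite{AX,EGM,S}. We apply it to a free boundary problem of the type studied in~\cite{AC}, regularized as in~\cite{BCN}. This step is modeled on the differential inequalities for the isoperimetric profile of a convex set~\cite{SZ}. The reduction to one variable follows G.~Talenti~\cite{T}. The relation $\succeq$ is the convex order of third degree, and Lemma~\ref{Lem:Cross} is a classical crossing criterion~\cite{KN,SF}.

\medskip Section~\ref{Sec:Prelim} contains elementary facts. In Section~\ref{Sec:FB} we prove a sharp linear inequality for functions whose support has a given measure. Section~\ref{Sec:Sym} deduces Theorem~\ref{Thm:Sym} by a deformation of one-dimensional weights, and then Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:LSI}. The same deformation gives Theorem~\ref{Thm:Rigidity} in Section~\ref{Sec:Shoot}. The strict inequalities involving $1-\theta_\star$ are proved in Section~\ref{Sec:Further}, where we also answer a question of~\cite{DK} by showing that $\mu_1<\mu_2$ may occur.

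\subsection*{Notations}
The ratios $\Lambda_\star/\lambda_2$ and $\mu_1/\lambda_2$ are invariant under dilations. From now on we assume that
\[
\lambda_2=1\,.
\]
We set $\m(E)=|E|/|\Omega|$ and denote by $u^\#$ the nonincreasing rearrangement of $u$ on $(0,1)$ with respect to $\m$. A function on an interval is \emph{V-shaped} if it is first nonincreasing and then nondecreasing, either part being possibly empty. Such a function is bounded above by the larger of its limits at the endpoints.

\section{Preliminary results}\label{Sec:Prelim}

Let $g$ be the regular solution of
\[
g''+\frac{d-1}r\,g'+g=0\,,\qquad g(0)=1\,.
\]
It decreases on $[0,j]$, with $g(j)<0=g'(j)$. Its mean value on the ball of radius $r$ is $\bar g(r)=-\,d\,g'(r)/r$. The functions $g$ and $\bar g$ are multiples of $r^{1-d/2}J_{d/2-1}$ and $r^{-d/2}J_{d/2}$, so each is a product $\prod_k(1-r^2/r_k^2)$ over its positive zeros. Hence on $(0,j)$ we have
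\[
g'^2\ge g\,g''\,,\qquad D:=\bar g-g=-\frac rd\,\bar g'>0\,.
\]
Let $T:=g/D$. If $j=j_1<j_2<\dots$ are the positive zeros of $\bar g$, then $(1+T)^{-1}=\frac2d\sum_kr^2/(j_k^2-r^2)$. So $T$ is a decreasing bijection from $(0,j]$ onto $[-1,\infty)$, with $T'<0$ and $T(r)\le C/r^2$. Differentiation gives
\begin{equation}\label{T}
T-\frac rd\,T'=\frac{g'^2}{D^2}\,.
\end{equation}
In particular $r^{-d}\,T$ is decreasing.

For $a>0$ we define $W_a$ on $[a\,g(j),a]$ by
\[
W_a\big(a\,g(r)\big)=a^2\,g'(r)^2\,.
\]
Since $\partial_aW_a=2\,a\,(g'^2-g\,g'')$, $W_a(t)$ is nondecreasing in $a$. Also $W_a(t)=a^2\,W_1(t/a)\to\infty$ locally uniformly as $a\to\infty$. All of this makes sense for a real parameter $d\ge2$ and depends continuously on it.

If $w$ is a radial solution of $-\Delta w=h(w)$ in $\B$, with $h$ locally Lipschitz, the equations for $w'$ and $g'$ give
\begin{equation}\label{Wronski}
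j^{d-1}\,w'(j)\,g''(j)=\int_0^j\big(h'(w)-1\big)\,w'\,g'\,r^{d-1}\,dr\,,
\end{equation}
where $g''(j)>0$. Integrations by parts also show that
\begin{equation}\label{Skew}
\av{g^3}=2\,\av{g\,g'^2}=-\tfrac43\,(d-1)\,\av{g'^3/r}>0\,.
\end{equation}

\begin{Lemm}\label{Lem:Sector}
A narrow sector has spectral gap $1$. Moreover $\cc(p,d)<1$ and $\kk(p,d)<1$.
\end{Lemm}
\begin{proof}
Choose the aperture so small that the spectral gap of the corresponding cap of the unit sphere is at least $j^2$. Split a function into its angular mean and a remainder. The two parts are orthogonal in $\Ld$ and for the Dirichlet integral, and the Rayleigh quotient of the remainder is at least $1$. The radial gap is $1$, which proves the first claim.

We have $\E_p[1+a\,g]=a^2\av{g^2}+\frac p3\,a^3\av{g^3}+O(a^4)$, so $\cc<1$ by~\eqref{Skew}. For $w=w_{1+a}$ the right-hand side of~\eqref{Wronski} is $p\,a^2\int_0^jg\,g'^2\,r^{d-1}dr+o(a^2)$. Thus $w'(j)>0$ and $R(1+a)<j$ for small $a>0$.
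\end{proof}

\begin{Lemm}\label{Lem:Cross}
Let $w$, $\tilde w\in\Ld(0,1)$ be continuous and nonincreasing, with the same first two moments. If $\tilde w-w$ is V-shaped, then $\tilde w\succeq w$.
\end{Lemm}
\begin{proof}
If $\tilde w\ne w$, the set $\{\tilde w<w\}$ is a nonempty interval $(s_1,s_2)\ne(0,1)$. Suppose that only one endpoint lies in $(0,1)$, and let $t$ be the common value there. Then $(\tilde w-t)^2-(w-t)^2$ has a constant sign and is not zero, which contradicts the equality of the moments. So $0<s_1<s_2<1$, and the values $t_i=w(s_i)=\tilde w(s_i)$ satisfy $t_1>t_2$.

Let $\psi=(\,\cdot-t)_+$ and let $l$ be the affine function which agrees with $\psi$ at $t_1$ and $t_2$. By convexity, $\int_{w(s)}^{\tilde w(s)}(\psi-l)\ge0$ for $s$ in each of the three intervals. Integrating in $s$ gives the result, as $l$ does not contribute.
\end{proof}

We shall use the standard fact that a bounded convex domain $\Omega$ is the increasing limit of smooth convex domains, whose spectral gaps converge to that of $\Omega$: see~\cite[Chapter~2]{H}.

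\section{Estimates based on a free boundary problem}\label{Sec:FB}

Let $Q[v]:=\av{|\nabla v|^2-v^2}$. The Poincar\'e inequality reads $Q[v]\ge-\av v^2$. It improves as follows when $v$ vanishes on a set of positive measure.

\begin{Prop}\label{Prop:Support}
Let $r\in(0,j)$. If $v\in\Hu(\Omega)$ is nonnegative and $\m(v>0)\le(r/j)^d$, then
\[
Q[v]\ge(j/r)^d\,T(r)\,\av v^2\,.
\]
\end{Prop}

On a narrow sector, $v=(g-g(r))_+$ gives equality. By approximation we may assume in this section that $\Omega$ is smooth. Convexity is used in the next lemma.

\begin{Lemm}\label{Lem:Gradient}
Let $a>0$ and $a\,g(j)<c<t_1<a$, and define $r_1\in(0,j)$ by $a\,g(r_1)=t_1$. Let $b$ be smooth and nonincreasing on $[c,\infty)$, with $b<W_a$ on $[c,t_1]$ and $b=0$ on $[t_1,\infty)$. Assume that $u\in C^1(\overline\Omega)$ satisfies $u\ge c$ and $\partial_nu=0$, is smooth up to $\partial\Omega$ on $\{u>c\}$, and solves
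\[
-\Delta u=F(u):=u+\tfrac12\,b'(u)\quad\mbox{on }\{u>c\}\,.
\]
Then $\av{(u-a\,\bar g(r_1))\,\mathbf 1_{u>t_1}}\le0$.
\end{Lemm}
\begin{proof}
\emph{$1^{\rm st}$ step: $u\le a$ and $|\nabla u|^2\le W_a(u)$.}
In this step $g$, $\bar g$ and $W_\alpha$ are computed in a dimension $N>d$, so close to $d$ that the strict assumptions still hold. The claim then follows by letting $N\to d$. Let $\alpha$ be the least number with $\alpha\ge\max\{a,\max u\}$ such that
\[
|\nabla u|^2\le S(u)\quad\mbox{on }\overline\Omega\,,\qquad S:=W_\alpha-b\,.
\]

Suppose that $\alpha=u(x_0)$ for some $x_0\in\overline\Omega$. Then $\nabla u(x_0)=0$, and $S(t)\sim2\,\alpha\,(\alpha-t)/N$ as $t\to\alpha$. The matrix $H=-\operatorname{Hess}u(x_0)$ therefore satisfies $|H\xi|^2\le\frac\alpha N\,\xi\cdot H\xi$ for $\xi$ in a half-space, hence for all $\xi$. This gives $\alpha=\operatorname{tr}H\le d\,\alpha/N$, which is false. So $\alpha>\max u$.

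Suppose that $\alpha>a$. By minimality, $|\nabla u|^2-S(u)$ attains its maximum $0$ at some $x_0$. Since $S>0$ on $[c,\alpha)$ and $\nabla u=0$ on $\{u=c\}$, we have $u(x_0)>c$. On $\partial\Omega$, convexity and the Neumann condition give $\partial_n(|\nabla u|^2-S(u))\le0$. So, even if $x_0\in\partial\Omega$, the gradient of $|\nabla u|^2-S(u)$ vanishes at $x_0$ and its Laplacian is nonpositive there. In particular $S'/2$ is an eigenvalue of $\operatorname{Hess}u(x_0)$. Let
\[
\eta(t):=F(t)+\tfrac12\,S'(t)=t+\tfrac12\,W_\alpha'(t)\,.
\]
The other eigenvalues add up to $-\eta$, and Bochner's formula yields
\begin{equation}\label{Bochner}
0\ge\frac{S'^2}4+\frac{\eta^2}{d-1}-F'S-\frac12\,(S''S-S'F)=\frac{\eta^2}{d-1}+\frac12\,S'\eta-S\,\eta'\,.
\end{equation}
On the other hand $\eta(\alpha\,g(r))=-\,\alpha\,(N-1)\,g'(r)/r=\alpha\,\frac{N-1}N\,\bar g(r)$. Hence $\eta>0$, $\eta'\ge0$, and differentiation in $r$ gives
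\[
\frac{\eta^2}{N-1}+\frac12\,W_\alpha'\,\eta-W_\alpha\,\eta'=0\,.
\]
As $N>d$, $S'\ge W_\alpha'$ and $S\le W_\alpha$, this contradicts~\eqref{Bochner}. Thus $\alpha=a$.

\medskip\noindent\emph{$2^{\rm nd}$ step: integration.}
Define $\xi(a\,g(r))=1-\bar g(r_1)/\bar g(r)$ for $r\le r_1$, and $\xi(t)=0$ for $t\le t_1$. The function $\xi$ is Lipschitz and nondecreasing. From $g'=-r\,\bar g/d$ and $\bar g'=d\,(g-\bar g)/r$ we get
\[
t\,\xi(t)-W_a(t)\,\xi'(t)=t-a\,\bar g(r_1)\quad\mbox{on }(t_1,a]\,.
\]
Testing the equation with $\xi(u)$ gives $0=\av{u\,\xi(u)-\xi'(u)\,|\nabla u|^2}\ge\av{(u-a\,\bar g(r_1))\,\mathbf 1_{u>t_1}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Support}]
Assume that the inequality fails for $v_0$, with $\av{v_0}=1$. Let $m_0=\m(v_0>0)$ and $r_0=T^{-1}(m_0\,Q[v_0])$. Since $r^{-d}\,T$ decreases, we have $r_0>j\,m_0^{1/d}$. Fix $K$ with $j<K<r_0\,m_0^{-1/d}$, and set $m^*=(j/K)^d<1$ and $r^*=T^{-1}(-m^*)<j$. By~\eqref{T} we can choose $\gamma<1/d$ so close to $1/d$ that $r_0\,m_0^{-\gamma}>K$ and
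\begin{equation}\label{gamma}
0<T-\gamma\,r\,T'<g'^2/D^2\quad\mbox{on }(0,r^*]\,.
\end{equation}

\noindent\emph{$1^{\rm st}$ step: a regularized extremal problem.}
Let $\beta$ be smooth and concave on $[0,\infty)$, with $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$. Let $\beta_\epsilon=\beta(\cdot/\epsilon)$, with $\epsilon\le1/2$. To $v\ge0$ with $\av v=1$ we associate
\[
m=\av{\beta_\epsilon(v)}\in(0,1]\,,\qquad r=T^{-1}\big(m\,Q[v]\big)\in(0,j]\,.
\]
The number $r$ is well defined by the Poincar\'e inequality. Let $K_\epsilon$ be the supremum of $r\,m^{-\gamma}$. Testing with $v_0$ shows that $K_\epsilon>K$ for small $\epsilon$.

Consider any $v$ with $r\,m^{-\gamma}\ge K$. Then $m\le m^*$, so $T(r)\ge-m^*$ and $r\le r^*$. Nash's inequality on $\Omega$ gives $Q[v]\ge C^{-1}\av{v^2}^{1+2/d}-C$. Also $\frac12\le\av{v\,\mathbf 1_{v>\epsilon}}\le(m\,\av{v^2})^{1/2}$. With $T(r)\le C/r^2$, this yields $r\le C\,m^{1/d}$. As $r\ge K\,m^\gamma$, both $m$ and $r$ are bounded away from $0$, and $v$ is bounded in $\Hu(\Omega)$. These bounds do not depend on $\epsilon$. Since $m$ is weakly continuous and $Q$ is weakly lower semicontinuous, $K_\epsilon$ is attained. From now on $v$ is a maximizer.

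\medskip\noindent\emph{$2^{\rm nd}$ step: the Euler-Lagrange equation.}
Under the constraints $v\ge0$ and $\av v=1$, $v$ is a local minimizer of $Q-T(K_\epsilon\,m^\gamma)/m$. Hence it solves the Neumann obstacle problem with obstacle $0$ and right-hand side $v+c-\frac\kappa2\,\beta_\epsilon'(v)$, where
\[
\kappa=\frac{T(r)-\gamma\,r\,T'(r)}{m^2}>0\,,\qquad c=Q[v]+\frac\kappa2\,\av{v\,\beta_\epsilon'(v)}\,.
\]
By the Lewy-Stampacchia inequality~\cite{Tr}, $|\Delta v|$ is bounded by the modulus of the right-hand side. Elliptic regularity gives $v\in{\rm W}^{2,q}(\Omega)$ for all finite $q$, $\partial_nv=0$ and
\[
-\Delta v=\Big(v+c-\frac\kappa2\,\beta_\epsilon'(v)\Big)\,\mathbf 1_{v>0}\,.
\]
Moreover $v$ is smooth up to $\partial\Omega$ where it is positive. Integrating, we find $\frac\kappa2\av{\beta_\epsilon'(v)\,\mathbf 1_{v>0}}\le1+|c|$. Since $\beta_\epsilon'(v)=0$ for $v\ge\epsilon$, it follows that $0\le c-Q[v]\le\epsilon\,(1+|c|)$. Thus $c=T(r)/m+O(\epsilon)$.

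\medskip\noindent\emph{$3^{\rm rd}$ step: comparison.}
Along a sequence $\epsilon\to0$, $(m,r,c,\kappa)$ converges to some $(\hat m,\hat r,\hat c,\hat\kappa)$. With $\hat a=1/(\hat m\,D(\hat r))$, we have by~\eqref{gamma}
\[
\hat a\,g(\hat r)=\hat c\,,\qquad\hat a\,\bar g(\hat r)=\hat c+1/\hat m\,,\qquad\hat a^2\,g'(\hat r)^2>\hat\kappa\,.
\]
The map $(a,\rho)\mapsto(a\,g(\rho),a\,\bar g(\rho))$ is a local diffeomorphism because $T'\ne0$. So there is a nearby pair $(a,\rho)$ with
\[
a\,g(\rho)=\hat c\,,\qquad a\,\bar g(\rho)<\hat c+1/\hat m\,,\qquad W_a(\hat c)>\hat\kappa\,.
\]
For small $\epsilon$, Lemma~\ref{Lem:Gradient} applies to $u=v+c$, with $t_1=c+\epsilon$ and $b(t)=\kappa\,(1-\beta_\epsilon(t-c))$. Since $\m(v>\epsilon)\le m$, it gives
\[
1-\epsilon\le\av{v\,\mathbf 1_{v>\epsilon}}\le\big(a\,\bar g(r_1)-c\big)\,m\,.
\]
As $r_1\to\rho$, the right-hand side has a limit smaller than $1$. This is a contradiction.
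\end{proof}

\section{Proof of Theorems~\ref{Thm:Sym} and~\ref{Thm:Main}}\label{Sec:Sym}

We regard a radial function on $\B$ as a function of $s=(|x|/j)^d\in(0,1)$. Let
\[
\sigma_1(s):=\frac{j^2}{d^2}\,s^{\frac2d-2}\,,\qquad A_1(s):=s\,\bar g(j\,s^{1/d})\,.
\]
Then $\|\nabla w\|_2^2=\int_0^1w'^2/\sigma_1\,ds$, $A_1'(s)=g(j\,s^{1/d})$ and $A_1''+\sigma_1A_1=0$. The level sets of a function on $\Omega$ define another weight $\sigma_0$, which we compare with $\sigma_1$.

\begin{Lemm}\label{Lem:Weights}
Let $u\in\Hu(\Omega)$ be bounded, with $u^\#$ locally absolutely continuous. Let $P$ be a Borel function such that $\av{\xi(u)\,|\nabla u|^2}\le\int\xi\,P\,dt$ for all Borel $\xi\ge0$. Assume that $s/P(u^\#(s))$ and $\sigma_0/\sigma_1$ are nonnegative and bounded on $(0,s_1]$ for every $s_1<1$, where
\[
\sigma_0:=-\,(u^\#)'/P(u^\#)\,.
\]
Then the solution of $A_0''+\sigma_0A_0=0$, $A_0(0)=0$, $A_0'(0)=1$ satisfies
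\[
\W:=A_0'\,A_1-A_0\,A_1'\ge0\quad\mbox{and}\quad A_0\ge A_1\quad\mbox{on }(0,1)\,.
\]
\end{Lemm}
\begin{proof}
The solution exists because $s\,\sigma_0$ is integrable near $0$. Fix $s<1$ such that $A_0>0$ on $(0,s]$. Let $\chi(t)=0$ for $t\le u^\#(s)$, and $\chi'(t)=A_0(\m(u>t))/P(t)$ for $u^\#(s)<t<\sup u$. Then $\chi$ is Lipschitz, and $(\chi\circ u^\#)'=-\sigma_0A_0=A_0''$ a.e.\ on $(0,s)$. The rearrangement of $v=\chi(u)$ is therefore $(A_0'-A_0'(s))\,\mathbf 1_{(0,s)}$. Hence $\av v=A_0(s)-s\,A_0'(s)$ and
\[
Q[v]\le\int_0^s\sigma_0\,A_0^2-\int_0^s\big(A_0'-A_0'(s)\big)^2=A_0'(s)\,\av v\,.
\]
For $r=j\,s^{1/d}$, the constant in Proposition~\ref{Prop:Support} is $A_1'/(A_1-s\,A_1')$. So at the point $s$,
\[
A_0'\,(A_1-s\,A_1')\ge A_1'\,(A_0-s\,A_0')\,.
\]
This also holds if $\av v=0$, since then $A_0'(s)=1$. Thus $\W\ge0$, and $A_0/A_1$ is nondecreasing from its initial value $1$, as long as $A_0$ is positive. In particular $A_0$ cannot vanish in $(0,1)$.
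\end{proof}

For $\tau\in[0,1]$, let us define
\[
A_\tau:=(1-\tau)\,A_0+\tau\,A_1\,,\qquad\sigma_\tau:=-\frac{A_\tau''}{A_\tau}=\frac{(1-\tau)\,A_0\,\sigma_0+\tau\,A_1\,\sigma_1}{A_\tau}\,.
\]
We have $A_\tau^2\,\partial_\tau\sigma_\tau=A_0A_1(\sigma_1-\sigma_0)=\W'$ and $\W(0)=0$. By the layer cake formula, for $\ell\le1$,
\begin{equation}\label{Key}
\int_0^\ell\psi\,A_\tau^2\,\partial_\tau\sigma_\tau\,ds\ge0\quad\mbox{if $\psi\ge0$ is nonincreasing,}
\end{equation}
provided the integral converges absolutely.

\begin{proof}[Proof of Theorem~\ref{Thm:Sym}]
The relation $\succeq$ is stable under $\Ld$ convergence. By density, truncation and Rellich's theorem, we may assume that $u$ is Lipschitz and nonconstant, and attains its maximum and its minimum on sets of positive measure. The relative isoperimetric inequality bounds the perimeters of its level sets from below. The coarea formula then gives $t'-t\le C\,\m(t<u<t')$ for $t<t'$ in the range of $u$. So $u^\#$ is Lipschitz, and it is constant near $0$ and near $1$.

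Let $\delta>0$. We apply Lemma~\ref{Lem:Weights} with $P(t)=\delta+|\Omega|^{-1}\int_{u=t}|\nabla u|\,d\mathcal H^{d-1}$. The weight $\sigma_0$ is bounded and has compact support in $(0,1)$. Since $A_1\le A_\tau\le A_0$, we get
\begin{equation}\label{Ends}
(1-\tau)\,\sigma_0\le\sigma_\tau\le\big(1+C\,(1-\tau)\big)\,\sigma_1\,.
\end{equation}
For $\tau\in(0,1]$, $\sigma_\tau$ is bounded away from $0$ on compact subsets of $(0,1)$. Let $V(\tau)$ be the infimum of
\[
E_\tau[w]:=\int_0^1\frac{w'^2}{\sigma_\tau}\,ds
\]
over the nonincreasing, locally absolutely continuous functions $w\succeq u$. By~\eqref{Ends},
\[
V(\tau)\le E_\tau[u^\#]\le\frac{\|\nabla u\|_2^2+\delta\operatorname{osc}u}{1-\tau}\,,\qquad V(1)\le\big(1+C\,(1-\tau)\big)\,V(\tau)\,.
\]
Minimizing sequences are bounded in $\Hu(\B)$, so $V(\tau)$ is attained. As $V(1)$ does not depend on $\delta$, it is enough to show that $V$ is nonincreasing on $(0,1)$.

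Fix $\tau\in(0,1)$ and a minimizer $w$. Let
\[
U(s):=\int_0^s(w-\av w)>0\,,\qquad k:=-\frac{w'}{\sigma_\tau\,U}\ge0\,.
\]

\noindent\emph{$1^{\rm st}$ step: $k$ is essentially nonincreasing.}
Otherwise there are compact sets $S_1$, $S_2\subset(0,1)$ of positive measure, with $S_1$ to the left of $S_2$, such that $k\le k_1$ on $S_1$ and $k\ge k_2>k_1$ on $S_2$. Let $h_i$ have mean $0$ and derivative $-\mathbf 1_{S_i}$. Then $\int w\,h_i=\int_{S_i}U=:I_i>0$. By the implicit function theorem there is $\epsilon'=\epsilon\,I_1/I_2+O(\epsilon^2)$ such that
\[
w_\epsilon=w+\epsilon\,h_1-\epsilon'\,h_2
\]
has the same first two moments as $w$. For small $\epsilon>0$ it is nonincreasing, since $-w'$ is bounded away from $0$ on $S_2$. Lemma~\ref{Lem:Cross} gives $w_\epsilon\succeq w\succeq u$. However
\[
E_\tau[w_\epsilon]-E_\tau[w]=2\,\epsilon\int_{S_1}k\,U-2\,\epsilon'\int_{S_2}k\,U+O(\epsilon^2)\le2\,\epsilon\,I_1\,(k_1-k_2)+O(\epsilon^2)
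\]
is negative, a contradiction.

\medskip\noindent\emph{$2^{\rm nd}$ step: $U/A_\tau$ is nonincreasing.}
The function $Y=U'A_\tau-U\,A_\tau'$ has derivative $(1-k)\,\sigma_\tau\,U\,A_\tau$, so it is V-shaped. It tends to $0$ at $s=0$, because $s\,w(s)\to0$. Its limit at $s=1$ is nonpositive, because $U(1)=0$ and $U'<0$ near $1$. Hence $Y\le0$.

\medskip\noindent\emph{$3^{\rm rd}$ step: conclusion.}
Since $|\partial_\tau\log\sigma_\tau|\le1/(\tau\,(1-\tau))$, $V$ is locally Lipschitz on $(0,1)$ and we may differentiate $E_\tau[w]$ under the integral. The function $\psi=(k\,U/A_\tau)^2$ is nonincreasing. At any point of differentiability, \eqref{Key} gives
\[
V'(\tau)=\partial_\tau E_\tau[w]=-\int_0^1\psi\,A_\tau^2\,\partial_\tau\sigma_\tau\,ds\le0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
It is enough to consider $u\ge0$. Let $u^*$ be given by Theorem~\ref{Thm:Sym}. Since the first two moments agree, $\av{(t-u^*)_+^2}\le\av{(t-u)_+^2}$ for all $t$. With $t=0$ we get $u^*\ge0$.

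Let $\Phi(y)=y^{p+1}/(p-1)$, or $\Phi(y)=y^2\log y$ if $p=1$. Then $\Phi'''>0$. Up to a polynomial of degree $2$, $\Phi(y)$ is equal for $y\ge0$ to
\[
\frac12\int_1^\infty(y-t)_+^2\,\Phi'''(t)\,dt-\frac12\int_0^1(t-y)_+^2\,\Phi'''(t)\,dt\,.
\]
Hence $\av{\Phi(u^*)}\ge\av{\Phi(u)}$, and
\[
\|\nabla u\|_2^2\ge\|\nabla u^*\|_2^2\ge\cc\,\E_p[u^*]\ge\cc\,\E_p[u]\,.
\]

A radial function has the same mean on $\B$ and on a sector. By Lemma~\ref{Lem:Sector}, equality holds for narrow sectors. Restricting an almost optimal function to smooth convex domains which exhaust the sector shows optimality in the smooth class. We know that $\cc<1$. The inequality $\cc>1-\theta_\star$ is proved in Section~\ref{Sec:Strict}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:LSI}]
We work on the unit ball, where the best radial constant is $j^2\,\cc(1,d)$. Let $w$ be radial and $v=w-w(1)$. The Euclidean logarithmic Sobolev inequality~\cite[Theorem~8.14]{LL} states that
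\[
\int_{\R^d}v^2\log\frac{v^2}{\int v^2}+d\,(1+\log a)\int_{\R^d}v^2\le\frac{a^2}\pi\int_{\R^d}|\nabla v|^2\quad\forall\,a>0\,.
\]
Extend $v$ by $0$ and take $(e\,a)^d$ equal to the volume of the ball. This gives $\E_1[v]\le\|\nabla v\|_2^2/L_d$. Rothaus' lemma~\cite[Lemma~5.1.4]{BGL} states that $\E_1[v+c]\le\E_1[v]+\av{v^2}$ for any constant~$c$. Since $\av{v^2}\le\|\nabla v\|_2^2/j_0^2$, the upper bound follows.

The Gaussian $G=\exp(d/2-L_d\,|x|^2/4)$ solves $-\Delta G=L_d\,G\log G$, and $\int_{\R^d}G^2$ is the volume of the ball. As $\partial_nG<0$ and $\av{G^2}<1$, we get $\|\nabla G\|_2^2\le L_d\,\av{G^2\log G}\le L_d\,\E_1[G]$. This is the lower bound. Finally $j\sim j_0\sim d/2$ and $L_d\sim e\,d$.
\end{proof}

\section{Estimates based on a shooting method}\label{Sec:Shoot}

In this section $p\ne1$ and $(d-2)\,p<d$. The function $\hat f$ is convex, nondecreasing and locally $C^{1,1}$. Let $\Lambda\in(0,1)$ and choose $M_1>1$ with $\Lambda\,f'(M_1)\le1$. Let
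\[
h=\Lambda\,\hat f-\eta\,,
\]
where $\eta\ge0$ is so small that $h(M_1)>0$. Let $\sigma_\tau$ be the weights built from a function as in Lemma~\ref{Lem:Weights}. For $h(M)>0$ and a measurable $\sigma$ with $0\le\sigma\le\sigma_\tau$, we consider
\begin{equation}\label{System}
w'=-\,\sigma\,A\,,\qquad A'=h(w)\,,\qquad w(0)=M\,,\qquad A(0)=0\,.
\end{equation}
This is a Volterra equation with an integrable kernel. For $\sigma=\sigma_1$ it is the radial equation $-\Delta w=h(w)$. Let $\ell$ be the first zero of $A$ in $(0,1)$, with $\ell=1$ if there is none. If $\ell<1$, then $A'(\ell)<0$ by uniqueness. We denote by $\ell_\tau$ the infimum of $\ell$ over $M$ and $\sigma$, and set $(z,Z)=\partial_M(w,A)$.

\begin{Lemm}\label{Lem:Control}
The function $\tau\mapsto\ell_\tau$ is lower semicontinuous. If $\ell_\tau<1$, the infimum is attained with $\sigma=\sigma_\tau$ and some $M\in[M_1,M_2]$. The bound $M_2$ is uniform for small $\eta$ and locally uniform in $\Lambda$. For this minimizer, $Z(\ell)=0$, $z(\ell)<0$, and $Z/A$ and $A/A_\tau$ are nonnegative and nonincreasing on $(0,\ell)$. Moreover
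\begin{equation}\label{Fold}
\int_0^\ell h''(w)\,z\,\sigma_\tau\,A^2\,ds=0\,.
\end{equation}
\end{Lemm}
\begin{proof}
\emph{$1^{\rm st}$ step: compactness.}
We have $A''=-h'(w)\,\sigma\,A$. If $M\le M_1$, then $A''\ge-\sigma_\tau A$ on $(0,\ell)$, so $A/A_\tau$ is nondecreasing and $\ell=1$.

For $s\le\min\{\ell,1/2\}$ we have $A\le h(M)\,s$ and $M-w\le C\,h(M)\,s^{2/d}$. For large $M$, therefore, $w\ge M/2$ up to $s_M=c\,\min\{1,(M/h(M))^{d/2}\}$, for some $c>0$. Then $A(s_M)\ge s_M\,h(M/2)$, which tends to $\infty$ with $M$ because $(d-2)\,p<d$. As $A'\ge h(t_*)$, we get $\ell=1$ for $M$ larger than some $M_2$.

For $M\in[M_1,M_2]$, the same estimate bounds $\ell$ away from $0$. On intervals $[0,s_1]$ with $s_1<1$, the solutions are bounded and equicontinuous up to their first zero, and $\sigma/\sigma_1$ is bounded. We can pass to weak-$*$ limits of $\sigma/\sigma_1$ in the integral form of~\eqref{System}. This gives both a minimizer and the lower semicontinuity.

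\medskip\noindent\emph{$2^{\rm nd}$ step: optimality.}
We have $z'=-\sigma Z$, $Z'=h'(w)\,z$, $z(0)=1$ and $Z(0)=0$. Optimality in $M$ gives $Z(\ell)=0$, and hence $z(\ell)\ne0$. Under a variation $\dot\sigma$ of the weight, $(z\,\dot A-Z\,\dot w)'=\dot\sigma\,A\,Z$. Consequently
\begin{equation}\label{ldot}
\dot\ell=\frac1{z(\ell)\,|A'(\ell)|}\int_0^\ell\dot\sigma\,A\,Z\,ds\,.
\end{equation}
We may decrease $\sigma$ on any measurable set, so $z'/z(\ell)=-\sigma Z/z(\ell)\ge0$. If $z(\ell)$ were positive, we would have $z\ge1$ and $Z(\ell)>0$. Thus $z(\ell)<0$ and $z$ is nonincreasing.

Since $h'\ge0$, $-Z$ is V-shaped. So there is $\ell'\le\ell$ such that $Z>0$ on $(0,\ell')$ and $Z=0$ on $[\ell',\ell]$. On $(0,\ell')$, \eqref{ldot} forces $\sigma=\sigma_\tau$. On $(\ell',\ell)$ we have $z<0$ and $h'(w)=0$, that is, $w\le t_*$. There we can replace $\sigma$ by $\sigma_\tau$ without changing $A$, $z$ or $Z$.

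\medskip\noindent\emph{$3^{\rm rd}$ step: monotonicity.}
A computation gives
\[
(A'A_\tau-A\,A_\tau')'=\big(1-h'(w)\big)\,\sigma_\tau\,A\,A_\tau\,,\qquad(Z'A-Z\,A')'=-\,h''(w)\,z\,\sigma_\tau\,A^2\,.
\]
Both Wronskians are V-shaped and vanish at $0$. At $\ell$ the first is negative and the second is zero. So both are nonpositive, and~\eqref{Fold} holds.
\end{proof}

\begin{Lemm}\label{Lem:Homotopy}
If $\ell_0<1$, then $\ell_1<1$.
\end{Lemm}
\begin{proof}
Let $\tau<1$ with $\ell_\tau<1$. For the minimizer of Lemma~\ref{Lem:Control}, $\psi=A\,Z/A_\tau^2$ is nonnegative and nonincreasing. By~\eqref{Key} and~\eqref{ldot} with $\dot\sigma=\partial_\tau\sigma_\tau$, we get $\ell_{\tau+\delta}\le\ell_\tau+o(\delta)$ as $\delta\to0_+$. For $0<\epsilon<1-\ell_0$, the set $\{\tau:\ell_\tau\le\ell_0+\epsilon\,\tau\}$ is closed, and its largest element must then be $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Rigidity}]
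\emph{$1^{\rm st}$ step: the lower bound.}
Let $u$ be a nonconstant positive solution of~\eqref{Eqf}. We must show that $\Lambda\ge\kk$, and may assume that $\Lambda<1$. Since $\av{f(u)}=0$, we have $\inf u<1<\sup u$. Testing the equation with functions of $u$ shows that $\av{\xi(u)\,|\nabla u|^2}=\int\xi\,P\,dt$, with $P(t)=\Lambda\,\av{f(u)\,\mathbf 1_{u>t}}$. The level sets of $u$ are negligible by analyticity, so
\[
A_u(s):=P(u^\#(s))=\Lambda\int_0^sf(u^\#)\,.
\]
This function is positive on $(0,1)$, with $A_u'(0)>0$. By the usual argument of~\cite{T}, based here on the relative isoperimetric inequality, $u^\#$ is locally absolutely continuous and $-(u^\#)'\le C\,A_u\,\min\{s,1-s\}^{2/d-2}$. Hence Lemma~\ref{Lem:Weights} applies.

If $\inf u<t_*$, take $h=\Lambda\,\hat f$, $w=\max\{u^\#,t_*\}$ and $A(s)=\int_0^sh(w)$. They solve~\eqref{System} with $\sigma=\sigma_0\,\mathbf 1_{u^\#>t_*}$, and $A(1)<0$. So $\ell_0<1$.

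If $\inf u\ge t_*$, then $A_u$ is concave. For a small $\epsilon>0$ and $s_1$ close to $1$, take
\[
h=(1+\epsilon)\,\Lambda\,\hat f-\eta\,,\qquad\eta=\epsilon\,A_u(s_1)/s_1\,,\qquad w=\max\{u^\#,u^\#(s_1)\}\,.
\]
On $(0,s_1)$ we have $A(s)=\int_0^sh(w)=(1+\epsilon)\,A_u-\eta\,s\ge A_u$. So~\eqref{System} holds with $\sigma=\sigma_0\,(A_u/A)\,\mathbf 1_{(0,s_1)}\le\sigma_0$. As $s_1\to1$, we have $A(1)=o(1-s_1)-\eta$ and $\eta\sim\epsilon\,\Lambda\,|f(\inf u)|\,(1-s_1)$. Again $\ell_0<1$.

In both cases $\ell_1<1$ by Lemma~\ref{Lem:Homotopy}. In the second case we let $s_1\to1$ and then $\epsilon\to0$, using the bounds on $M$ and $\ell$ from the proof of Lemma~\ref{Lem:Control}. We obtain a radial solution of $-\Delta w=\Lambda\,\hat f(w)$ with $w(0)=M>1$, whose derivative vanishes somewhere in $(0,j]$. Thus $R(M)^2\le\Lambda\,j^2$, and $\Lambda\ge\kk$.

\medskip\noindent\emph{$2^{\rm nd}$ step: the optimal profile.}
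Apply Lemma~\ref{Lem:Control} with $\tau=1$, $\eta=0$ and $\kk<\Lambda<1$, and rescale. We get a decreasing radial Neumann solution $w=w(r)$ of $-\Delta w=h(w)$ in $\B$, where now $h=\kk\,\hat f$. We also get a radial Neumann solution $z$ of $-\Delta z=h'(w)\,z$, with $z(0)=1$ and $z(j)<0$. Since $z'/w'=Z/A$, $z$ is a convex nondecreasing function of $w$.

If $w(j)\ge t_*$, then $w$ solves~\eqref{Eqf} with $\Lambda=\kk$ on every sector. This gives equality for narrow sectors, and $\kk>1-\theta_\star$ by Lemma~\ref{Lem:Strict} below. It remains to rule out $w(j)<t_*$. Assume that this holds, and let $w(r_*)=t_*$. Then $z$ is constant on $[r_*,j]$.

\medskip\noindent\emph{$3^{\rm rd}$ step: the case $d=2$, $p\le2$.}
Let
\[
a=-h(t_*)>0\,,\quad y=(w-t_*)_+\,,\quad\phi(y)=h(t_*+y)+a\,,\quad\Phi(y)=\int_0^y\phi\,,\quad\zeta=1-\frac z{z(j)}\,.
\]
Then $-\Delta w=\phi-a$ and $-\Delta\zeta=\phi'\,(\zeta-1)$. As a function of $y$, $\zeta$ is convex and vanishes at $0$ together with its derivative. So $\zeta/y$ is nondecreasing and nonconstant. We integrate the Pohozaev identities
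\[
\big(\tfrac12\,r^2\,w'^2+r^2\,(\Phi-a\,y)\big)'=2\,r\,(\Phi-a\,y)\,,\qquad\big(r^2\,w'\zeta'+r^2\,h(w)\,(\zeta-1)\big)'=2\,r\,h(w)\,(\zeta-1)
\]
on $(0,r_*)$ and $(0,j)$ respectively, and compute $\av{\nabla y\cdot\nabla\zeta}$ from both equations. This gives
\begin{equation}\label{Moments}
\av{\Phi-a\,y}\ge0\,,\qquad\av\phi=\av{(\phi-a)\,\zeta}=\av{y\,\phi'\,(\zeta-1)}=a\,.
\end{equation}
Apply Chebyshev's inequality, with weight $y$, to $\zeta/y$ and the strictly increasing function $\Phi/y-a$. It shows that $\av{(\Phi/y-a)\,\zeta}>0$. By~\eqref{Moments},
\begin{equation}\label{Upper}
\av{(\phi-\Phi/y)\,\zeta}<a\,.
\end{equation}

We now use $p\le2$. Since $(f'/f'')''=(2-p)\,t^{-p}/p\ge0$ and $f'(t_*)=0$, the function $q=y\,\phi''/\phi'\ge0$ is nonincreasing. Hence
\[
k:=\frac{y\,\phi'}\phi=\frac{\int_0^y(1+q)\,\phi'\,dt}{\int_0^y\phi'\,dt}\ \mbox{ is nonincreasing,}\qquad\frac{y\,\phi'}{\phi-\Phi/y}=\frac{\int_0^y(2+q)\,t\,\phi'\,dt}{\int_0^yt\,\phi'\,dt}\le1+k\,.
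\]
Moreover $y\,k'/k=1+q-k\ge-k$, so $y\,k/(1+k)$ is nondecreasing. Therefore $\xi=\zeta\,k/(1+k)$ is nondecreasing in $y$. For the weight $\rho=(1+k)\,\phi=\phi+y\,\phi'$, \eqref{Moments} gives $\av{\rho\,\xi}=\av\rho$. By Chebyshev's inequality again,
\[
\av{(\phi-\Phi/y)\,\zeta}\ge\Big\langle\frac{\rho\,\xi}{1+k}\Big\rangle\ge\Big\langle\frac\rho{1+k}\Big\rangle=a\,.
\]
This contradicts~\eqref{Upper}.

\medskip\noindent\emph{$4^{\rm th}$ step: small exponents.}
Assume that $w(j)<t_*$ along a sequence $p\to0$. Since $0\le\hat f'\le1/(1-p)$, \eqref{Wronski} gives $1-p\le\kk<1$. The upper bound on $w(0)$ in Lemma~\ref{Lem:Control} is uniform for $p\le1/2$. Also $t_*\to0$ and $h(t)\to t_+-1$ locally uniformly. A subsequence of $w$ thus converges in $C^1$ to a nonincreasing Neumann solution $w_\infty$ of $-\Delta w=w_+-1$, with $w_\infty(0)\ge1$ and $w_\infty(j)\le0$. By~\eqref{Wronski}, $w_\infty\ge0$, so that $w_\infty=1-g/g(j)$. Then $h'(w)\to1$ boundedly on $[0,j)$, and $z\to g$ uniformly.

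Identity~\eqref{Fold} reads
\[
\int_0^{r_*}w^{p-2}\,z\,w'^2\,r^{d-1}\,dr=0\,.
\]
Fix $r_1<j$ with $g(r_1)<0$. The contribution of $(0,r_1)$ stays bounded. That of $(r_1,r_*)$ tends to $-\infty$ by Fatou's lemma, because $r_*\to j$ and $(w_\infty'/w_\infty)^2\sim4/(j-r)^2$. This contradiction completes the proof.
\end{proof}

\section{Further considerations}\label{Sec:Further}

We start with a standard observation. If $p<2^*-1$, then
\begin{equation}\label{Local}
\E_p[1+v]=\av{v^2}+o\big(\|\nabla v\|_2^2\big)\quad\mbox{as }v\to0\mbox{ in }\Hu\,,\quad\av v=0\,.
\end{equation}
If $\Lambda_\star<\lambda_2$, a normalized nonnegative minimizing sequence therefore stays away from the constants. By compactness $\Lambda_\star$ is attained. If $\|u\|_{p+1}=1$, an optimal function solves~\eqref{Eqf} with $\Lambda=\Lambda_\star$, where $f(t)=t\log t$ if $p=1$.

\subsection{Comparison with the earlier bound}\label{Sec:Strict}

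\begin{Lemm}\label{Lem:Strict}
Let $0<p<2^*-1$. If~\eqref{Eqf} has a nonconstant, nonnegative, nonincreasing radial Neumann solution $w$ in $\B$, then $\Lambda>1-\theta_\star$.
\end{Lemm}
\begin{proof}
We use the radial form of the identity of~\cite[Section~5]{DK}. Let $\gamma=p/(d+2)$. Define $v$ by $v'=w^{-\gamma}w'$, and let $X=v'\,w'/w$ and $L=v''-v'/r$. We test $\nabla\Delta w=(p\,\Delta w/w-\Lambda)\,\nabla w$ with $w^{-2\gamma}\,\nabla w$, and integrate the divergences of $X\,\nabla v$ and $(v'/r)\,\nabla v$. This gives
\begin{gather*}
\Lambda\,\av{v'^2}=\av{(\Delta v)^2+p\,X\,\Delta v+\gamma\,(p-\gamma)\,X^2}\,,\\
(d+2)\,\av{X\,\Delta v}=\av{d\,(1-\gamma)\,X^2-2\,(d-1)\,L\,X}\,,\qquad\av{(\Delta v)^2}=\av{L^2}\,.
\end{gather*}
If $p<1$, $w$ may reach $0$, and we then integrate on its support. At the edge of the support the equation gives $w'^2=O(w^{p+1})$, so all boundary terms vanish. With $b=(d+\gamma)/(d-1)$, the identities combine into
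\[
\Lambda\,\av{v'^2}=(1-\theta_\star)\,\av{(\Delta v)^2}+\theta_\star\,\av{(L-b\,X)^2}\,.
\]
We have $\av{(\Delta v)^2}\ge\av{v'^2}$, since the radial gap of $\B$ is $1$. If the last term vanished, $w^{1-\gamma-b}$ would be an affine function of $r^2$. As $b>1$, $w$ would be positive with $w'(j)\ne0$, which is false.
\end{proof}

Let $p<2^*-1$. On a narrow sector $\Lambda_\star=\cc<1$ is attained, and by Theorem~\ref{Thm:Sym} it is attained by a nonnegative nonincreasing radial function. Lemma~\ref{Lem:Strict} gives $\cc>1-\theta_\star$. If $p=2^*-1$, then $\theta_\star=1$, while $\cc>0$ by the Sobolev-Poincar\'e inequality on $\B$. This completes the proof of Theorem~\ref{Thm:Main}.

\subsection{The two thresholds may differ}

It is asked in~\cite[Section~6.4]{DK} when $\mu_1=\mu_2$, and whether $\mu_1<\mu_2$ can occur.

\begin{Prop}
Let $1<p<2^*-1$. If $\Lambda_\star<\lambda_2$, then $\mu_1<\mu_2$. This happens for some smooth convex domains in every dimension $d\ge2$.
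\end{Prop}
\begin{proof}
Let $\mathcal J_\Lambda[u]=\|\nabla u\|_2^2-\Lambda\,\E_p[u]$, restricted to nonnegative functions with $\|u\|_{p+1}=1$. Let $u_0$ be a nonconstant optimal function. By~\eqref{Local} and compactness, for a small $\epsilon\in(0,\E_p[u_0])$ the infimum $\delta$ of $\mathcal J_{\Lambda_\star}$ on $\{\E_p=\epsilon\}$ is positive. For $\Lambda$ slightly below $\Lambda_\star$ we have $\mathcal J_\Lambda[u_0]<\delta$, while $\mathcal J_\Lambda\ge\delta$ on $\{\E_p=\epsilon\}$. The minimum of $\mathcal J_\Lambda$ on $\{\E_p\ge\epsilon\}$ is thus attained where $\E_p>\epsilon$. The minimizer is a nonconstant solution of~\eqref{Eqf}. It is bounded by Moser's iteration and positive by the maximum principle. The last assertion follows from Theorem~\ref{Thm:Main}.
\end{proof}

\subsection{Concluding remarks and an open question}

Theorem~\ref{Thm:Sym} applies to any functional $\av{\Phi(u)}$ with $\Phi'''\ge0$. In particular, among convex domains with a given spectral gap, dilated narrow sectors minimize the infimum in (P2) for every value of $\lambda$.

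The geometry enters only through Bochner's formula and the sign of $\partial_n|\nabla u|^2$ in Lemma~\ref{Lem:Gradient}. The same proofs therefore give Theorem~\ref{Thm:Sym} and the lower bounds of Theorems~\ref{Thm:Main} and~\ref{Thm:Rigidity} on compact connected $d$-manifolds with nonnegative Ricci curvature and convex or empty boundary.

Do narrow sectors minimize $\mu_1/\lambda_2$ for every subcritical $p$? Our argument needs a nondecreasing nonlinearity, which is why $f$ is replaced by $\hat f$. It gives a positive answer whenever $(d-2)\,p<d$ and the optimal profile stays above $t_*$. We leave the other cases open.

\end{document}
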